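\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{Periodic extremal orbits in Pisot bases and inhomogeneous minima in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnes and Swinnerton-Dyer conjectured that the inhomogeneous minimum of a real quadratic field is rational, attained at a rational point, and isolated. We do not settle this conjecture. We prove the corresponding statement when one of the two real places is replaced by a $p$-adic one, for every finite union of rational cosets of $\Z[1/p]$ in $\R\times\Q_p$. We also show that the lonely runner constant of a finite union of geometric progressions with a common integer ratio is rational. Both results follow from a periodicity theorem: for a piecewise affine map with Pisot slope $\pm\beta$ and a piecewise affine function, both defined over $\Q(\beta)$, the largest infimum of the function along an orbit is attained on a purely periodic orbit.
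\end{abstract}

\maketitle

Let $T$ be an expanding map of an interval and let $f$ be a real function. This paper is concerned with the number
$$\kappa=\sup_x\ \inf_{n\geq 0} f(T^nx),$$
and with whether a periodic orbit attains it. In other words, we remove the set $\{f<t\}$, let $t$ increase, and ask which orbits disappear last.

Questions of this kind come from the geometry of numbers. The inhomogeneous minimum of a real quadratic field is such a supremum, for the action of a unit on a torus. Barnes and Swinnerton-Dyer \cite{BSD} conjectured that it is rational, attained at a rational point, and isolated. Their conjecture is open. We answer the question when the function depends on a single expanding coordinate.

\begin{theorem}\label{th:main}
Let $\beta$ be a Pisot number, possibly a rational integer. Let $T$ be piecewise affine with slopes $\pm\beta$, and let $f$ be piecewise affine, with all coefficients and break points in $\Q(\beta)$. Both one-sided values are allowed at the break points, as in Definition \ref{def:system}. Then $\kappa$ is attained on a purely periodic trajectory. It belongs to $\Q(\beta)$, and it can be computed exactly from the data.
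\end{theorem}

\begin{theorem}\label{th:padic}
Let $p$ be a prime, let $F\subset\Q$ be finite and non-empty, and let $\Gamma=F+\Z[1/p]$. For $(x,y)\in\R\times\Q_p$ put
$$m_\Gamma(x,y)=\inf_{\gamma\in\Gamma}|x-\gamma|\,|y-\gamma|_p .$$
The supremum of $m_\Gamma$ is rational, it is attained at a point $(\xi,\xi)$ with $\xi\in\Q$, and it is isolated among the values of $m_\Gamma$.
\end{theorem}

The proof of Theorem \ref{th:main} starts from a hypothetical aperiodic minimal set on which $f\geq t$. This set touches the boundary of $\{f\geq t\}$ at finitely many points, all of which are affine functions of the one number $t$. Bounding Galois conjugates shows that their orbits are tied together by finitely many affine relations. It follows that these points can all be pushed into $\{f>t\}$ by the same amount, in such a way that their orbits return to the minimal set. The pushed orbits can then be closed up into a periodic one.

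Inhomogeneous minima are well understood when the acting group has rank at least two, thanks to the rigidity phenomenon discovered by Furstenberg \cite{Fu}. Rationality was proved by Cerri \cite{Ce} for non-CM fields of unit rank at least two, by Shapira and Wang \cite{SW} for CM fields of rank at least three, and by McGown \cite{McG} for $S$-integers with at least three places. This rigidity is absent in rank one, which is the setting of Theorem \ref{th:padic}.

In rank one, the surviving orbits have been described in detail when a single interval is removed, by means of Sturmian and related words; see \cite{BS,Si,GS} for the doubling map and \cite{Cl} for $\beta$-transformations. With several holes the surviving set can be much more complicated. It may, for instance, code an interval exchange or an interval translation mapping of infinite type \cite{BK}. Hofbauer's theory \cite{Ho} supplies periodic orbits when the entropy is positive, but not when it vanishes. Moreira \cite{Mo} proved that the extremum is periodic for a generic smooth function on a horseshoe, which does not decide the case of any given function. Our argument needs no classification of the surviving sets. Its classical ingredients are the finiteness argument of Bertrand \cite{Be} and Schmidt \cite{Sc}, which also underlies Frougny's normalization automata \cite{Fr}, and the usual shadowing formula for expanding maps. We have not found Theorems \ref{th:main} and \ref{th:padic} stated in the literature, either as results or as conjectures.

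Section \ref{sec:systems} introduces the systems under study. Section \ref{sec:contact} deals with the points where a minimal set touches the boundary. Theorem \ref{th:main} is proved in Section \ref{sec:periodic}. Section \ref{sec:minima} treats geometric progressions and proves Theorem \ref{th:padic}.

\section{Pisot systems}\label{sec:systems}

Throughout, $\beta>1$ is an algebraic integer whose other conjugates, if any, have modulus less than $1$. We put $K=\Q(\beta)\subset\R$, and $\|x\|$ denotes the distance from $x$ to $\Z$.

\subsubsection*{Trajectories and their values}

\begin{definition}\label{def:system}
A \emph{Pisot system} is a finite family of non-degenerate compact intervals $I_j$, with endpoints in $K$ and pairwise disjoint interiors, together with affine maps
$$T_j(x)=\varepsilon_j\beta x+d_j,\qquad f_j(x)=u_jx+v_j,\qquad \varepsilon_j=\pm1,\quad d_j,u_j,v_j\in K.$$
A \emph{trajectory} is a sequence $(x_n,j_n)_{n\geq0}$ such that $x_n\in I_{j_n}$ and $x_{n+1}=T_{j_n}(x_n)$ for all $n$. Its \emph{value} is $\inf_n f_{j_n}(x_n)$. We assume that there is at least one trajectory, and we denote by $\kappa$ the supremum of the values.
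\end{definition}

The trajectories form a compact space on which the value is upper semicontinuous. Hence $\kappa$ is attained. The word \emph{periodic} will always mean purely periodic. The points of a periodic trajectory satisfy an equation $x=\pm\beta^\ell x+d$ with $d\in K$. So they belong to $K$, and so does the value of the trajectory.

Let $U$ be the union of the interiors of the $I_j$. A point of $U$ determines its index $j$, and we write $T$, $f$, $u$, $v$ for $T_j$, $f_j$, $u_j$, $v_j$, viewed as functions on $U$.

\subsubsection*{Finiteness}
The Pisot hypothesis is used only through the following classical fact \cite{Be,Sc}.

\begin{lemma}\label{lem:finite}
Let $r_0\in K$, let $D\subset K$ be finite, and let $C>0$. The terms of all finite or infinite sequences starting at $r_0$ and satisfying
$$r_{n+1}\in\pm\beta r_n+D,\qquad |r_n|\leq C,$$
form a finite set.
\end{lemma}

\begin{proof}
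Choose an integer $q\geq1$ such that $qr_0$ and the elements of $qD$ are algebraic integers. Then every $qr_n$ is an algebraic integer of $K$. If $\tau$ is an embedding of $K$ other than the inclusion in $\R$, then $|\tau(\beta)|<1$, and so
$$|\tau(r_n)|\leq|\tau(r_0)|+\frac{\max_{d\in D}|\tau(d)|}{1-|\tau(\beta)|}.$$
Thus all conjugates of $qr_n$ are bounded, which leaves finitely many possibilities.
\end{proof}

\begin{lemma}\label{lem:rational}
If a trajectory of value at least $t$ passes through a point of $K$, then some periodic trajectory has value at least $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite}, we have $x_n=x_m$ for some $n<m$. Repeat the segment $(x_k,j_k)_{n\leq k<m}$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\subsubsection*{The golden ratio}
Let $\beta^2=\beta+1$. Take the branches $\beta x$ on $[0,1/\beta]$ and $\beta x-1$ on $[1/\beta,1]$, and $f(x)=x$. A point larger than $1/\beta$ is followed by a point at most $1/\beta$. Hence $\kappa=1/\beta$, attained on the cycle $\{1/\beta,1\}$. This cycle uses a left limit at the break point, which is the reason for working with closed intervals.

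\subsubsection*{Finitely many iterates are not enough}
Let $T$ be the doubling map modulo $1$ and $f(x)=\|x-2/5\|$. The only orbit contained in $\{f\geq2/5\}=[-1/5,0]$ is the fixed point $0$, so $\kappa=2/5$. However, the point $x=-2^{-N}/10$ satisfies $f(T^nx)>2/5$ for all $n\leq N$. Thus $\kappa$ cannot in general be found by solving finitely many of the inequalities.

\subsubsection*{Real coefficients}
There are closed semicircles which contain an orbit of the doubling map, but no periodic one \cite{BS}. Such a semicircle is the set $\{\|x-c\|\geq1/4\}$ for some real number $c$. Theorem \ref{th:main} therefore fails if the coefficients of $f$ are allowed to be arbitrary.

\section{Contact points}\label{sec:contact}

In this section we fix a real number $t$ and make the following assumption, which will be refuted in Section \ref{sec:periodic}:
\begin{equation}\label{eq:hyp}
\text{some trajectory has value at least $t$, but no periodic trajectory does.}
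\end{equation}

\subsection{A minimal set}
By Lemma \ref{lem:rational}, the trajectories of value at least $t$ avoid $K$, and in particular the endpoints of the $I_j$. Their starting points thus form a non-empty compact subset of $U$, which $T$ maps continuously into itself. Choose in it a minimal non-empty compact set $M$ with $T(M)\subset M$. We have $f\geq t$ on $M$, and every forward orbit in $M$ is dense in $M$. By (\ref{eq:hyp}), no point of $M$ is periodic. Each $x\in M$ is therefore a limit of points $T^nx\neq x$, so $M$ has no isolated point.

\begin{definition}
A \emph{contact point} is a point $e\in M$ such that $f(e)=t$ and $u(e)\neq0$. The set of contact points is denoted by $E$. For $e\in E$ and $\eta\in\R$ we put
$$e[\eta]=e+\eta/u(e).$$
A contact point $e$ is \emph{terminal} if $T^ne\notin E$ for all $n\geq1$.
\end{definition}

We record four immediate properties.
\begin{itemize}
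\item Each $I_j$ contains at most one contact point, so $E$ is finite.
\item If $x\in M\setminus E$, then $f\geq t$ on a neighbourhood of $x$ in $\R$. Indeed, either $f(x)>t$, or $f$ is constant near $x$.
\item For small $|\eta|$ we have $f(e[\eta])=t+\eta$. The points of $M$ close to $e$ are thus of the form $e[\eta]$ with $\eta\geq0$, and arbitrarily small positive values of $\eta$ occur.
\item Every $e\in E$ has an iterate $T^ke$, $k\geq0$, which is a terminal contact point, because $E$ is finite and $M$ has no periodic point.
\end{itemize}

\begin{lemma}\label{lem:side}
Let $e,e'\in E$ with $T^ke=e'$. There is $c>0$ such that $T^k(e[\eta])=e'[c\eta]$ for all small $|\eta|$.
\end{lemma}

\begin{proof}
Since $T^k$ is affine near $e$, the formula holds with some $c\neq0$. Take a small $\eta>0$ with $e[\eta]\in M$. Then $e'[c\eta]\in M$, whence $c\eta\geq0$.
\end{proof}

\subsection{Simultaneous returns}
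Every contact point is approached by $M$. The next statement shows that, after a fixed number of steps, all of them are approached at the same scales.

\begin{proposition}\label{prop:returns}
Assume that $E\neq\emptyset$. There are an integer $N\geq0$ and a set $\Delta$ of positive numbers, accumulating at $0$, such that
$$T^N(e[\delta])\in M\qquad\text{for all } e\in E \text{ and all } \delta\in\Delta.$$
\end{proposition}

\begin{proof}
Fix $e_1\in E$. For $e\in E$, let $\sigma_n(e)=\pm1$ be the sign of the slope of $T^n$ at $e$, and put
$$r_n(e)=\sigma_n(e)\,u(e)\,T^ne-\sigma_n(e_1)\,u(e_1)\,T^ne_1 .$$

\smallskip
\noindent{\bf The numbers $r_n(e)$ take finitely many values.}
Since $u(e)e=t-v(e)$, the number $t$ cancels in $r_0(e)$, and $r_0(e)=v(e_1)-v(e)\in K$. If $T^ne\in I_j$, then
$$\sigma_{n+1}(e)\,T^{n+1}e=\beta\,\sigma_n(e)\,T^ne+\sigma_{n+1}(e)\,d_j .$$
Hence $r_{n+1}(e)-\beta r_n(e)$ lies in a fixed finite subset of $K$. The sequence $r_n(e)$ is bounded because $M$ is. Lemma \ref{lem:finite} now applies.

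Consequently the \emph{state} $s_n=(\sigma_n(e),r_n(e))_{e\in E}$ ranges over a finite set. To a state $s=(\sigma(e),r(e))_{e\in E}$ we attach the affine maps
$$L_{s,e}(x)=\frac{\sigma(e)}{u(e)}\bigl(r(e)+\sigma(e_1)u(e_1)x\bigr),\qquad e\in E,$$
so that $T^ne=L_{s_n,e}(T^ne_1)$ for all $n$. Let $M_s$ be the closure of $\{T^ne_1:\ s_n=s\}$. By continuity,
\begin{equation}\label{eq:L}
L_{s,e}(M_s)\subset M\qquad\text{for all } e\in E.
\end{equation}

\smallskip
\noindent{\bf One of these relations holds on an open subset of $M$.}
Each $M_s$ is closed, so its boundary relative to $M$ is closed and nowhere dense in $M$. The same is true of the union of these finitely many boundaries. As the orbit of $e_1$ is dense, some point $T^Ne_1$ lies outside this union. This point belongs to $M_{s_N}$, hence to the interior of $M_{s_N}$ relative to $M$.

Let $\Delta$ be the set of all sufficiently small $\delta>0$ such that $e_1[\delta]\in M$. It accumulates at $0$. For $\delta\in\Delta$, the point
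$$T^N(e_1[\delta])=T^Ne_1+\sigma_N(e_1)\beta^N\delta/u(e_1)$$
belongs to $M$ and is close to $T^Ne_1$. So it belongs to $M_{s_N}$. Its image under $L_{s_N,e}$ is
$$T^Ne+\sigma_N(e)\beta^N\delta/u(e)=T^N(e[\delta]),$$
which lies in $M$ by (\ref{eq:L}).
\end{proof}

\begin{corollary}\label{cor:pushed}
For $e\in E$ and all sufficiently small $\delta\in\Delta$, the forward orbit of $e[\delta]$ stays in $U$, lies within distance $O(\delta)$ of $M$, and satisfies $f\geq t$. The implied constant does not depend on $\delta$.
\end{corollary}

\begin{proof}
From time $N$ on, the orbit lies in $M$. For $n<N$, the point $T^n(e[\delta])$ is within $O(\delta)$ of $T^ne\in M$. If $T^ne\notin E$, then $f\geq t$ near $T^ne$. If $T^ne\in E$, use Lemma \ref{lem:side}.
\end{proof}

\section{Periodicity of extremal trajectories}\label{sec:periodic}

Taking $t=\kappa$ in the following statement gives the first two assertions of Theorem \ref{th:main}.

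\begin{theorem}\label{th:level}
Let $t\in\R$. If a Pisot system has a trajectory of value at least $t$, then it has a periodic trajectory of value at least $t$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:level}}
We assume (\ref{eq:hyp}) and keep the notation of Section \ref{sec:contact}. We shall construct a periodic orbit of $T$ on which $f\geq t$.

\subsubsection*{Shadowing}
Let $(x_n)$ be a periodic sequence in $U$. Put $w_n=x_{n+1}-Tx_n$, let $\epsilon_n$ be the sign of the slope of $T$ at $x_n$, and define
\begin{equation}\label{eq:shadow}
y_n=x_n+z_n,\qquad z_n=\sum_{k\geq0}\epsilon_n\epsilon_{n+1}\cdots\epsilon_{n+k}\,\beta^{-k-1}w_{n+k}.
\end{equation}
The sequence $(y_n)$ is periodic, and $\epsilon_n\beta z_n=w_n+z_{n+1}$. Suppose that the $x_n$ are close enough to $M$ and that the $w_n$ are small enough. Since $M$ is a compact subset of $U$, the points $x_n$ and $y_n$ then lie in the interior of the same interval $I_j$, and $Ty_n=y_{n+1}$.

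This settles the case $E=\emptyset$. In that case $f\geq t$ on a neighbourhood of $M$. We choose $x\in M$ and $\ell\geq1$ with $T^\ell x$ very close to $x$, and apply (\ref{eq:shadow}) to the periodic repetition of $x,Tx,\dots,T^{\ell-1}x$. From now on $E\neq\emptyset$.

\subsubsection*{Choice of the constants}
Let $u_-$ and $u_+$ be the least and the largest of the numbers $|u(e)|$, $e\in E$. We make three choices in turn, none of which depends on $\delta$.
\begin{enumerate}
\item We fix an integer $L\geq1$ such that $\beta^{-L}u_+\leq(\beta-1)u_-$.
\item We fix $\rho>0$ with the following property. If $e$ is terminal and $|y-e|\leq\rho$, then $y$ lies in the interior of the same interval $I_j$ as $e$, and the points $Ty,\dots,T^Ly$ lie in $U$ at distance at least $\rho$ from $E$. This is possible because $Te,\dots,T^Le$ belong to $M\setminus E$.
\item For each $e\in E$, let $e'=T^ke$ be its terminal iterate. We fix $\rho'>0$ such that, whenever $|e[\eta]-e|<\rho'$, the point $e[\eta]$ lies in the interior of the same interval as $e$, the formula of Lemma \ref{lem:side} holds, and $|e'[c\eta]-e'|\leq\rho$.
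\end{enumerate}
Let $W$ be the union of the open $\rho'$-neighbourhood of $E$ and of the interior of $\{y\in U:\ f(y)\geq t\}$. This is an open set containing $M$. In what follows, $\delta\in\Delta$ is sufficiently small.

\subsubsection*{A periodic pseudo-orbit}
Put
$$D_\delta=\{e[\eta]:\ e \text{ terminal},\ 0\leq\eta<\delta\}.$$
This set contains a non-empty open subset of $M$, and it contains none of the points $e[\delta]$. Let $e$ be terminal. The orbit of $e[\delta]$ enters $M$ by Proposition \ref{prop:returns}, so it visits $D_\delta$. Let $n(e)\geq1$ be the time of its first visit, and write
$$T^{n(e)}(e[\delta])=e^+[\eta],\qquad e^+\text{ terminal},\quad 0\leq\eta<\delta .$$

The map $e\mapsto e^+$ acts on a finite set, so it has a cycle. Along this cycle we concatenate the blocks
$$e[\delta],\ T(e[\delta]),\ \dots,\ T^{n(e)-1}(e[\delta]),$$
and obtain a periodic sequence $(x_n)$. By construction and by Corollary \ref{cor:pushed},
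\begin{equation}\label{eq:x}
f(x_n)\geq t\quad\text{and}\quad x_n\notin D_\delta\qquad\text{for all } n.
\end{equation}
Moreover $|w_n|\leq\delta/u_-$ for all $n$, and $w_n=0$ unless $x_{n+1}$ is the first term of a block.

Define $(y_n)$ by (\ref{eq:shadow}). We have $|z_n|\leq\delta/((\beta-1)u_-)$, and the $x_n$ are within $O(\delta)$ of $M$. Hence $(y_n)$ is a periodic orbit of $T$ contained in $W$. It remains to check that $f(y_n)\geq t$. There are three cases.

\begin{itemize}
\item {\bf The point $y_n$ is within $\rho$ of a terminal contact point $e$.}
By (2), the points $y_{n+1},\dots,y_{n+L}$ are at distance at least $\rho$ from $E$. The first term of a block is within $O(\delta)$ of $E$, so none of $x_{n+1},\dots,x_{n+L}$ begins a block. Thus $w_n=\dots=w_{n+L-1}=0$, and (1) gives
$$|z_n|\leq\frac{\beta^{-L}\delta}{(\beta-1)u_-}\leq\frac{\delta}{u_+}.$$
The points $x_n$, $y_n$ and $e$ lie in the same interval $I_j$. Writing $x_n=e[\eta]$, we get $\eta\geq\delta$ from (\ref{eq:x}). Therefore
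$$f(y_n)\geq t+\delta-u_+|z_n|\geq t.$$

\item {\bf The point $y_n$ is at distance less than $\rho'$ from some $e\in E$.}
Write $y_n=e[\eta]$. By (3), we have $y_{n+k}=e'[c\eta]$ with $c>0$, and this point is within $\rho$ of the terminal point $e'$. The first case gives $c\eta\geq0$. Hence $f(y_n)=t+\eta\geq t$.

\item {\bf The point $y_n$ is at distance at least $\rho'$ from $E$.}
Then $f(y_n)\geq t$, because $y_n\in W$.
\end{itemize}
This contradicts (\ref{eq:hyp}) and proves Theorem \ref{th:level}. \qed

\subsection{Computation of $\kappa$}
We now prove the last assertion of Theorem \ref{th:main}. The periodic trajectories can be enumerated, and one of them has value $\kappa$. It is therefore enough to decide, for a given $s\in K$, whether some periodic trajectory has value greater than $s$.

Consider the endpoints of the $I_j$ and, for each $j$ with $u_j\neq0$, the solution of $f_j=s$ in $I_j$ if there is one. Let $P$ be the smallest set which contains these points and satisfies $T_j(P\cap I_j)\subset P$ for all $j$. It is finite by Lemma \ref{lem:finite}, so it can be computed. A periodic trajectory which meets $P$ is contained in $P$. Whether one of these has value greater than $s$ is a question about cycles in a finite graph.

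For the other trajectories, form the graph whose vertices are the components $J$ of $U\setminus P$ on which $f>s$, with an arrow $J\to J'$ when $J'\subset T(J)$. The endpoints of $T(J)$ belong to $P$, so $T(J)$ either contains $J'$ or is disjoint from it. Hence a periodic trajectory of value greater than $s$ which avoids $P$ follows a closed path. Conversely, a closed path based at $J$ defines, by composition of inverse branches, a contraction of $\overline J$ into itself. Its fixed point gives a periodic trajectory, which has value greater than $s$ if it avoids $P$.

If every strongly connected component containing an arrow is a simple cycle, there are finitely many such trajectories, and we test them all. Otherwise some vertex $J$ carries two distinct closed paths of the same length. The corresponding contractions $g$ and $h$ map $J$ onto disjoint subintervals. One of the four disjoint intervals $gg(J)$, $gh(J)$, $hg(J)$, $hh(J)$ then has its closure inside $J$. The corresponding fixed point is not in $P$, and the answer is positive. This completes the proof of Theorem \ref{th:main}. \qed

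\section{Inhomogeneous minima}\label{sec:minima}

\subsection{Geometric progressions}

\begin{theorem}\label{th:progressions}
Let $b\geq2$ be an integer, let $a_1,\dots,a_k$ be positive integers, and let $c_1,\dots,c_k\in\Q$. Put
$$\mu(x)=\inf_{n\geq0}\ \min_{1\leq i\leq k}\|a_ib^nx-c_i\|,\qquad \kappa=\sup_{x\in\R}\mu(x).$$
\begin{enumerate}
\item The number $\kappa$ is rational and computable. It is attained at a rational number whose denominator is prime to $b$.
\item If the denominators of the $c_i$ are prime to $b$, there is $h\geq1$ such that, for every $x$, either $\mu(x)=\kappa$ or $\mu(x)<(1-b^{-h})\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cut $[0,1]$ at finitely many rational points, so that $bx-\lfloor bx\rfloor$ and $f(x)=\min_i\|a_ix-c_i\|$ are affine inside each piece. This defines a Pisot system with $\beta=b$. Its trajectories reduce modulo $1$ to orbits of multiplication by $b$, every orbit is obtained in this way, and the value of a trajectory is $\mu(x_0)$. A periodic trajectory satisfies $(b^\ell-1)x_0\in\Z$ for some $\ell\geq1$. Assertion (1) thus follows from Theorem \ref{th:main}.

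Under the hypothesis of (2), the denominator of $\kappa$ is prime to $b$, by (1). Choose $h\geq1$ such that $(b^h-1)(c_i\pm\kappa)\in\Z$ for all $i$ and both signs. If $\mu(x)<\kappa$, then
$$a_ib^nx\equiv c_i\pm(\kappa-\eta)\pmod 1$$
for some $i$, some $n$ and some $\eta\in(0,\kappa]$. If $\eta\leq b^{-h}\kappa$, multiplication by $b^h$ gives the same congruence with $n+h$ in place of $n$ and $b^h\eta\leq\kappa$ in place of $\eta$. After finitely many such steps we have $\eta>b^{-h}\kappa$, and so $\mu(x)<(1-b^{-h})\kappa$.
\end{proof}

The \emph{lonely runner constant} of a set $V$ of positive integers is $\sup_x\inf_{v\in V}\|vx\|$. It is plainly rational when $V$ is finite. Theorem \ref{th:progressions} supplies the rank one case of the following statement.

\begin{corollary}
Let $A$ be a finite non-empty set of positive integers, and let $G$ be a multiplicative semigroup of positive integers containing $1$. The lonely runner constant of $AG$ is rational, and it is attained at a rational number.
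\end{corollary}

\begin{proof}
If $G=\{1\}$, we maximize a continuous piecewise affine function with rational coefficients. Suppose next that $G\neq\{1\}$ consists of powers of one integer, and choose $b\in G$ with $b>1$. Then $G$ is a finite union of progressions $\{gb^n:\ n\geq0\}$, and Theorem \ref{th:progressions} applies.

In the remaining case, Furstenberg's theorem \cite{Fu} states that every proper closed $G$-invariant subset of $\R/\Z$ is finite. If the constant is $0$, it is attained at $0$. Otherwise the set of points attaining it is non-empty, closed, $G$-invariant, and does not contain $0$. So this set is finite. Its points have finite orbits and are therefore rational, as is the constant.
\end{proof}

\subsection{Proof of Theorem \ref{th:padic}}
Changing the elements of $F$ modulo $\Z[1/p]$, we may assume that their denominators are prime to $p$. Choose $\ell\geq1$ such that $b=p^\ell$ satisfies $(b-1)F\subset\Z$. Let $\mu$ and $\kappa$ be as in Theorem \ref{th:progressions}, for the pairs $(a_i,c_i)$ equal to $(p^j,p^jc)$, with $0\leq j<\ell$ and $c\in F$.

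For $(x,y)\in\R\times\Q_p$, choose $\lambda\in\Z[1/p]$ with $|y-\lambda|_p\leq1$, and put $\theta(x,y)=x-\lambda\in\R/\Z$. The map $\theta$ is a well-defined homomorphism. It vanishes on the diagonal image of $\Z[1/p]$, and $\theta(\xi,\xi)=\xi$ when $\xi$ is a rational number with denominator prime to $p$. For $c\in F$ and $n\in\Z$, the definition of $\theta$ gives
$$\bigl\|\theta\bigl(p^n(x-c),p^n(y-c)\bigr)\bigr\|=\min\bigl\{p^n|x-\gamma|:\ \gamma\in c+\Z[1/p],\ |y-\gamma|_p\leq p^n\bigr\}.$$
The infimum of the right-hand side over $n$ and $c$ is $m_\Gamma(x,y)$.

Write $n=j+\ell k$ with $0\leq j<\ell$ and $k\in\Z$, and put $\theta_k=\theta(b^kx,b^ky)$. We have $\theta_{k+1}=b\theta_k$. Since $b^kc\equiv c$ modulo $\Z[1/p]$, the left-hand side above equals $\|p^j\theta_k-p^jc\|$. Hence
\begin{equation}\label{eq:m}
m_\Gamma(x,y)=\inf_{k\in\Z}\mu(\theta_k)\leq\kappa .
\end{equation}

By Theorem \ref{th:progressions}(1), $\kappa$ is rational and $\kappa=\mu(\xi)$ for some rational $\xi$ with denominator prime to $p$. For $(x,y)=(\xi,\xi)$, the sequence $(\theta_k)_{k\in\Z}$ runs through the periodic orbit of $\xi$ modulo $1$. So $m_\Gamma(\xi,\xi)=\kappa$. Finally, (\ref{eq:m}) and Theorem \ref{th:progressions}(2) show that every other value of $m_\Gamma$ is less than $(1-b^{-h})\kappa$. \qed

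\section{Conclusion}

The conjecture of Barnes and Swinnerton-Dyer for real quadratic fields remains open, and the proof above shows where the difference lies. In $\R\times\Q_p$ the $p$-adic absolute value is discrete, so a contact point is determined by one real coordinate, and all these coordinates are affine in $t$. For a real quadratic field the contact points lie on the hyperbolas $xy=\pm t$. Two of them then satisfy a quadratic relation, which gives no analogue of Proposition \ref{prop:returns}.

Two further questions remain in dimension one. The first is whether Theorem \ref{th:main} holds for Salem numbers, for which the proof of Lemma \ref{lem:finite} breaks down. The second is to bound the period of an extremal trajectory in terms of the data. Our algorithm terminates, but the proof gives no estimate of its running time.

\end{document}
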